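# Character polytopes of KLR modules are Mirković–Vilonen polytopes: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tingley and Webster proved that taking character polytopes is the crystal isomorphism from simple KLR modules to Mirković–Vilonen polytopes. We give a short proof, valid in every finite type and over every field. Applying one crystal operator many times leaves half of a polytope unchanged and makes the other half its mirror image. This behaviour determines the polytopes, and we verify it directly for both families.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra. Let $R(\nu)$, $\nu\in Q_+$, be its Khovanov–Lauda–Rouquier (KLR) algebras, over any field and with any homogeneous parameters $Q_{ij}$ as in [TW]. "Simple" will mean simple and gradable. The *character polytope* of a simple $R(\nu)$-module $L$ is
$$P_L=\operatorname{conv}S(L),\qquad S(L)=\{\mu\in Q_+ : \operatorname{Res}_{\mu,\nu-\mu}L\neq0\}.$$
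We follow the conventions of [TW]: a Mirković–Vilonen (MV) polytope has lowest vertex $0$, and the crystal operators move its highest vertex.

**Theorem** (Tingley–Webster [TW, Theorem A]). *Let $\mathfrak g$ be of finite type. Then $L\mapsto P_L$ is the unique crystal isomorphism from the set of simple KLR modules to the set of MV polytopes.*

### Previous work

The proof in [TW] constructs semicuspidal decompositions of simple modules for all convex orders and counts the semicuspidal modules. It then uses the Lauda–Vazirani jump lemma to show that these decompositions are compatible with Saito reflections. Finally it applies Saito's theorem on PBW bases [Sa].

Kato [Kat] and McNamara [Mc] developed related PBW theories for KLR algebras. Saito reflections have also been lifted to functors, in [Kat] for types ADE and in [KKOP, Mu] in general. These are substantial constructions.

Baumann [Ba] recovers MV polytopes from "polite" bases of the ring of functions on a maximal unipotent group. These include the dual canonical basis, and hence the simple KLR modules in types ADE in characteristic zero. His method rests on a Harder–Narasimhan factorization for graded bialgebras.

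All of these approaches decompose a module or basis vector along the boundary of its polytope.

### What is new

The proof below needs no such decomposition. It uses no convex orders, cuspidal modules, stability conditions, Saito reflections or reflection functors, and no result of [TW]. It has three steps.

1. Three elementary properties determine a family of polytopes indexed by the crystal (§2).
2. Character polytopes have these properties, by the representation theory of $\mathfrak{sl}_2$ (§3).
3. MV polytopes have them, as one sees by setting one variable to zero in a transition map (§4).

The quoted inputs are standard and are listed as (K1)–(K4) and (M1)–(M3). The first group does not involve polytopes, and the second does not involve KLR algebras.

Section 5 is a supplement. It shows that the same method gives the equality of affine polytopes in [TW, Theorem C]. The separate results of [TW] on *decorations* of polytopes outside finite type are not treated here.

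### Sources of ideas

Reflecting part of an MV polytope goes back to the Anderson–Mirković conjecture; see [Ka1]. The symmetry after many applications of one operator appears for rank two affine polytopes in [MT], where it is used to compute Saito reflections. Our Lemma 4 is a form of Saito's rotation rule for Lusztig data, with a direct proof. The description of $S(L)$ as the set of weights of a cyclic module is used in [Ba]. Lemma 2 and Step 1 of Proposition 3 are standard arguments for perfect bases in the sense of [BeK].

## 2. Three properties that determine the polytopes

In §§2–3, $\mathfrak g$ is any symmetrizable Kac–Moody algebra, with Chevalley generators $e_i,f_i,h_i$ and simple roots $\alpha_i$ ($i\in I$). The Weyl group $W$ acts on $Q_{\mathbb R}=\bigoplus_i\mathbb R\alpha_i$ by $s_i\mu=\mu-\langle h_i,\mu\rangle\alpha_i$, and hence on linear forms $\theta\in Q_{\mathbb R}^*$. Call $\theta$ *dominant* if $\theta(\alpha_i)\ge0$ for all $i$.

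Let $B=B(-\infty)$ be Kashiwara's crystal. The operator $\tilde e_i\colon B\to B$ adds $\alpha_i$ to the weight, $\tilde f_i$ is its partial inverse, and $\varphi_i(b)=\max\{p:\tilde f_i^{\,p}b\ne0\}$.

Let $(P_b)_{b\in B}$ be a family of convex polytopes in $Q_{\mathbb R}$, with support functions $H_b(\theta)=\max_{\mu\in P_b}\theta(\mu)$. We call it a *mirror family* if the following hold for all $b$ and $i$.

- **(Top)** If $\theta$ is dominant, then $H_b(\theta)=\theta(\operatorname{wt}b)$.
- **(Stretch)** If $\theta(\alpha_i)<0$, then $H_{\tilde e_ib}(\theta)=H_b(\theta)$.
- **(Mirror)** If $\varphi_i(b)=0$ and $n$ is large enough, then $P_{\tilde e_i^nb}$ is invariant under the affine reflection
$$\mu\mapsto s_i\mu+a\alpha_i,\qquad a=n+\langle h_i,\operatorname{wt}b\rangle. \tag{1}$$

The reflection (1) exchanges $\operatorname{wt}b$ and $\operatorname{wt}\tilde e_i^nb$.

**Lemma 1.** *Suppose $\theta$ is negative on only finitely many positive roots. Then any two mirror families have the same value $H_b(\theta)$ for every $b$. In particular, in finite type there is at most one mirror family.*

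*Proof.* Induct on the number of positive roots on which $\theta$ is negative, treating all $b$ at once. If this number is zero, apply (Top).

Otherwise $\theta(\alpha_i)<0$ for some $i$. Since $s_i$ permutes the positive roots other than $\alpha_i$, the number is smaller for $s_i\theta$. By (Stretch) we may assume $\varphi_i(b)=0$. For large $n$, (Stretch) and (Mirror) give, in both families,
$$H_b(\theta)=H_{\tilde e_i^nb}(\theta)=H_{\tilde e_i^nb}(s_i\theta)+a\,\theta(\alpha_i). \tag{2}$$
By induction the right side is the same for both. The last assertion follows because a polytope is determined by its support function. ∎

## 3. Character polytopes form a mirror family

A word $\mathbf j=j_1\cdots j_d$ in $I$ has weight $\alpha_{j_1}+\dots+\alpha_{j_d}$ and determines an idempotent $1_{\mathbf j}$ of the KLR algebra. Call $\mathbf j$ a *word of* a module $M$ if $1_{\mathbf j}M\neq0$. By the definition of restriction, $S(L)$ is the set of weights of prefixes of words of $L$.

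Let $L_i$ be the one-dimensional simple $R(\alpha_i)$-module. Let $U^-$ be the subalgebra of the ordinary complex enveloping algebra $U(\mathfrak g)$ generated by the $f_j$. For a linear form $\xi$ on $U^-$, write
$$\xi(j_1\cdots j_d)=\xi(f_{j_d}\cdots f_{j_1}).$$

We use four foundational facts. See also [KOP] for general parameters $Q_{ij}$.

- **(K1)** The words of the induced module $L\circ L_i$ are obtained by inserting a letter $i$ into words of $L$ [KL1, Lemma 2.20]. For simple $L$, its head $\tilde e_iL$ is simple. These operators make the set of simple modules a crystal isomorphic to $B$ [LV, Theorem 7.4]. We write the isomorphism as $b\mapsto L(b)$.
- **(K2)** For simple $L$, the number $p=\varphi_i(L)$ is the largest for which some word of $L$ ends in $i^p$. Moreover $\dim 1_{\mathbf u\,i^p}L=p!\,\dim 1_{\mathbf u}\tilde f_i^{\,p}L$ for all words $\mathbf u$ [KL1, §3.2].
- **(K3)** The rule $\chi_L(\mathbf j)=\dim 1_{\mathbf j}L$ defines a linear form on $U^-$. The forms $\chi_L$, for $L$ simple, are a basis of the graded dual of $U^-$. This is the categorification theorem of [KL1, KL2], dualized and specialized at $q=1$.
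- **(K4)** The algebra $R(\nu)$ has an automorphism sending each $1_{\mathbf j}$ to the idempotent of the reversed word [LV, §1.1.4]. Thus reversing words permutes the forms $\chi_L$.

**Lemma 2.** *Let $\xi=\sum c_M\chi_M$ be a finite sum over distinct simple modules, with all $c_M\ne0$. If $\xi$ vanishes on all words ending in $j^{r+1}$, then so does each $\chi_M$. The same holds for words beginning with $j^{r+1}$.*

*Proof.* Let $p$ be the largest of the numbers $\varphi_j(M)$. By (K2),
$$\xi(\mathbf u\,j^p)=p!\sum_{\varphi_j(M)=p}c_M\,\chi_{\tilde f_j^{\,p}M}(\mathbf u).$$
The modules $\tilde f_j^{\,p}M$ are distinct, so by (K3) this is nonzero for some $\mathbf u$. Hence $p\le r$, which proves the first claim. The second follows by (K4). ∎

**Proposition 3.** *The polytopes $P_{L(b)}$ form a mirror family.*

*Proof.* Let $L$ be simple of weight $\nu$.

**(Top)** holds because $\nu\in S(L)\subset\nu-Q_+$.

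**(Stretch)** By Frobenius reciprocity, $L\boxtimes L_i$ embeds in the restriction of $\tilde e_iL$. So $\mathbf u\,i$ is a word of $\tilde e_iL$ whenever $\mathbf u$ is a word of $L$. Conversely, by (K1), every word of $\tilde e_iL$ is a word of $L$ with one $i$ inserted. Therefore
$$S(L)\subset S(\tilde e_iL)\subset S(L)+\{0,\alpha_i\},$$
which gives (Stretch).

**(Mirror)** Suppose $\varphi_i(L)=0$. Take any $n\ge0$ such that $a=n+\langle h_i,\nu\rangle$ is at least the height of $\nu$. Choose a weight $\lambda$ with $\langle h_j,\lambda\rangle=a$ for all $j$. The simple integrable $\mathfrak g$-module of highest weight $\lambda$ is
$$V=U^-\Big/\sum_jU^-f_j^{a+1}$$
by [Kac, Corollary 10.4].

Its graded dual $V^*$ is again integrable. It consists of the forms in the graded dual of $U^-$ that vanish on all words beginning with some $j^{a+1}$. A form in $V^*$ supported on words of weight $\mu$ has weight $\mu-\lambda$, and
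$$(f_j\xi)(\mathbf u)=-\xi(\mathbf u\,j). \tag{3}$$

*Step 1: the form $\chi_{\tilde e_i^nL}$ lies in $V^*$ and is killed by $e_i$.*

The words of $L$ have length at most $a$, so $\chi_L\in V^*$. We have $f_i\chi_L=0$ and $h_i\chi_L=-n\chi_L$. Thus $\chi_L$ is the lowest vector of a simple $(n+1)$-dimensional module over $\mathfrak{sl}_2=\langle e_i,h_i,f_i\rangle$. Its highest vector $\xi=e_i^n\chi_L$ satisfies
$$e_i\xi=0,\qquad f_i^{n+1}\xi=0,\qquad f_i^n\xi\in\mathbb C^\times\chi_L .$$

By (K3), write $\xi=\sum c_M\chi_M$, with $c_M\neq 0$ and $M$ simple of weight $\nu+n\alpha_i$. By the two parts of Lemma 2, each $M$ has $\varphi_i(M)\le n$ and each $\chi_M$ lies in $V^*$.

In an integrable module, $f_i^n$ is injective on the $n$-eigenspace of $h_i$. So $f_i^n\chi_M\neq0$, and hence $\varphi_i(M)=n$. Now (K2) and (3) give
$$f_i^n\xi=(-1)^n\,n!\sum c_M\,\chi_{\tilde f_i^nM}.$$
This is a multiple of $\chi_L$, and the modules $\tilde f_i^nM$ are distinct. So the only term is $M=\tilde e_i^nL$, and $\xi$ is a nonzero multiple of $\chi_{\tilde e_i^nL}$.

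*Step 2: the symmetry.*

Let $X=U^-\xi$, a finite-dimensional sum of weight spaces in $V^*$. By (3), $f_{j_1}\cdots f_{j_k}\xi\neq0$ exactly when $j_1\cdots j_k$ is a suffix of a word of $\tilde e_i^nL$. Hence the set of weights of $X$ is $S(\tilde e_i^nL)-\lambda$.

The space $X$ is stable under $f_i$. It is also stable under $e_i$, because $e_i\xi=0$ and $[e_i,f_j]=\delta_{ij}h_i$. Its set of weights is therefore invariant under $s_i$. Since
$$s_i(\mu-\lambda)=(s_i\mu+a\alpha_i)-\lambda,$$
the set $S(\tilde e_i^nL)$ is invariant under (1). So is its convex hull. ∎

## 4. MV polytopes form a mirror family

Now let $\mathfrak g$ be of finite type. For a reduced word $\mathbf i=(i_1,\dots,i_m)$ of the longest element $w_0$, put
$$w_k=s_{i_1}\cdots s_{i_k},\qquad \beta_k=w_{k-1}\alpha_{i_k}.$$
We use the standard description of MV polytopes by Lusztig data.

- **(M1)** Each $b\in B$ has an $\mathbf i$-Lusztig datum $(n_1,\dots,n_m)\in\mathbb Z_{\ge0}^m$. It satisfies $\operatorname{wt}b=\sum n_k\beta_k$ and $\varphi_{i_1}(b)=n_1$. The operator $\tilde e_{i_1}$ adds $1$ to $n_1$ and fixes the other entries (Lusztig; see [BZ, Propositions 3.3 and 3.6]).
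- **(M2)** The crystal isomorphism from $B$ to the MV polytopes sends $b$ to $\mathrm{MV}_b=\operatorname{conv}\{\mu_w(b):w\in W\}$, where for every $\mathbf i$
$$\mu_{w_k}(b)=\sum_{l>k}n_l\beta_l\qquad(0\le k\le m). \tag{4}$$
If $w^{-1}\theta$ is dominant, then $\theta$ attains its maximum on $\mathrm{MV}_b$ at $\mu_w(b)$. See [Ka2, Theorem 7.2] and [Ka1, §3]. Kamnitzer's operators move the lowest vertex; we have applied $P\mapsto-P$, which preserves the set of MV polytopes up to translation [Ka1].
- **(M3)** Let $N$ be the standard maximal unipotent subgroup of the Langlands dual group, with simple root subgroups $x_j\colon\mathbb C\to N$. The map
$$x_{\mathbf i}\colon\mathbb C^m\to N,\qquad (t_1,\dots,t_m)\mapsto x_{i_1}(t_1)\cdots x_{i_m}(t_m)$$
is birational. Each component of $x_{\mathbf i'}^{-1}\circ x_{\mathbf i}$ is a quotient $A/D$ of polynomials with positive coefficients. The corresponding entry of the $\mathbf i'$-datum of $b$ is $A^{\rm trop}-D^{\rm trop}$, evaluated at the $\mathbf i$-datum of $b$ [BZ, Theorem 5.2]. Here $A^{\rm trop}(n_1,\dots,n_m)$ is the minimum of $\sum d_kn_k$ over the monomials $\prod t_k^{d_k}$ of $A$.

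Suppose $\mathbf i=(i,i_2,\dots,i_m)$, and define $j$ by $\alpha_j=-w_0\alpha_i$. Then $\mathbf i'=(i_2,\dots,i_m,j)$ is also a reduced word for $w_0$. Its partial products are $w'_{k-1}=s_iw_k$ for $1\le k\le m$, and its roots are
$$s_i\beta_2,\ \dots,\ s_i\beta_m,\ \alpha_i .$$

**Lemma 4.** *Fix $n_2,\dots,n_m$. For large $n$, the $\mathbf i$-datum $(n,n_2,\dots,n_m)$ corresponds to an $\mathbf i'$-datum of the form $(n_2,\dots,n_m,n')$.*

*Proof.* We tropicalize the identity
$$x_{\mathbf i}(0,t)=x_{\mathbf i'}(t,0),\qquad t=(t_2,\dots,t_m).$$

Let $\Omega\subset N$ be the domain of definition of the rational map $x_{\mathbf i'}^{-1}$. The map $x_{\mathbf i'}$ turns translation of the last coordinate into right multiplication by $x_j(\mathbb C)$, so $\Omega$ is invariant under this multiplication. Its preimage under $x_{\mathbf i'}$ is therefore $O\times\mathbb C$ for a dense open set $O\subset\mathbb C^{m-1}$. For $t\in O$, the identity above now shows that $x_{\mathbf i'}^{-1}\circ x_{\mathbf i}$ is regular at $(0,t)$, with value $(t,0)$.

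For $2\le k\le m$, write its $(k-1)$-st component as $A/D$, as in (M3). Let $t_1^pA_0(t)$ and $t_1^qD_0(t)$ be the parts of $A$ and $D$ of lowest degree in $t_1$. Since $A/D\to t_k$ as $t_1\to0$ for generic $t$, we have $p=q$ and $A_0=t_kD_0$.

At $(n,n_2,\dots,n_m)$ with $n$ large, the minima defining $A^{\rm trop}$ and $D^{\rm trop}$ are attained on these lowest parts. Hence $A^{\rm trop}-D^{\rm trop}=n_k$. ∎

**Proposition 5.** *The polytopes $\mathrm{MV}_b$ form a mirror family.*

*Proof.* Every $w$ with $s_iw<w$ equals $w_k$ for some $k\ge1$ and some reduced word $\mathbf i$ of $w_0$ beginning with $i$. We use this twice.

**(Top)** is (M2) for $w=1$.

**(Stretch)** Let $\theta(\alpha_i)<0$, and choose $w$ with $w^{-1}\theta$ dominant. Then $w^{-1}\alpha_i$ is a negative root, so $s_iw<w$. Write $w=w_k$ as above. Formula (4) for $\mu_w$ does not involve $n_1$, so $\mu_w(\tilde e_ib)=\mu_w(b)$. Now apply (M2).

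**(Mirror)** Let $\varphi_i(b)=0$ and $c=\tilde e_i^nb$. For $\mathbf i$ beginning with $i$, the $\mathbf i$-datum of $c$ is $(n,n_2,\dots,n_m)$, with $n_2,\dots,n_m$ independent of $n$. Take $n$ so large that Lemma 4 applies to each of these finitely many words. Formula (4) for $\mathbf i'$ gives
$$\mu_{s_iw_k}(c)=\sum_{l>k}n_l\,s_i\beta_l+n'\alpha_i=s_i\mu_{w_k}(c)+n'\alpha_i\qquad(1\le k\le m).$$
For $k=1$ this reads $\operatorname{wt}b+n\alpha_i=s_i\operatorname{wt}b+n'\alpha_i$, so $n'=a$. Thus the involution (1) exchanges $\mu_w(c)$ and $\mu_{s_iw}(c)$ whenever $s_iw<w$. It therefore preserves $\mathrm{MV}_c$. ∎

**Proof of the Theorem.** By Lemma 1 and Propositions 3 and 5, $P_{L(b)}=\mathrm{MV}_b$ for all $b$. So $L\mapsto P_L$ is the composite of the crystal isomorphisms in (K1) and (M2). It is unique because every element of $B$ is obtained from the single element of weight $0$ by applying operators $\tilde e_i$. ∎

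## 5. Supplement: affine type

This section is not needed for the Theorem. It uses two further standard inputs.

First, reversal of words induces Kashiwara's involution $b\mapsto b^*$ [LV]. Hence character polytopes satisfy
$$P_{b^*}=\operatorname{wt}b-P_b. \tag{5}$$

Second, suppose the Cartan matrix is symmetric. Then $B$ indexes the irreducible components $Z_b$ of the varieties of nilpotent modules over the preprojective algebra. For such a module $T$ and a fixed $i$, the arrows at $i$ give maps
$$T_i\xrightarrow{\ \rm out\ }\widetilde T\xrightarrow{\ \rm in\ }T_i,\qquad \widetilde T=\bigoplus_{j\ne i}T_j^{\oplus(-\langle h_i,\alpha_j\rangle)},\qquad {\rm in}\circ{\rm out}=0 .$$
The following description is due to Kashiwara and Saito [KS, §5].

- If $\varphi_i(b)=0$, the map $\rm in$ is onto for general $T\in Z_b$.
- In that case, a general module $T'\in Z_{\tilde e_i^nb}$ is obtained, up to isomorphism, from a general $T\in Z_b$ by replacing $T_i$ with $T_i\oplus\mathbb C^n$ and extending $\rm out$ by a general map $\mathbb C^n\to K:=\ker({\rm in})$.
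- Duality of modules induces $b\mapsto b^*$.

The Harder–Narasimhan polytope $\mathrm{HN}_b$ of [BKT] is the convex hull of the dimension vectors of the submodules of a general $T\in Z_b$.

**Corollary 6.** *In every finite or affine type, the character polytopes are the only mirror family satisfying (5). In particular, they do not depend on the field or on the $Q_{ij}$. If the Cartan matrix is also symmetric, then $P_{L(b)}=\mathrm{HN}_b$.*

*Proof.* In finite type, uniqueness is Lemma 1. In affine type there are finitely many roots modulo $\mathbb Z\delta$, where $\delta$ is the minimal imaginary root. So Lemma 1 determines $H_b(\theta)$ when $\theta(\delta)>0$. By (5),
$$H_b(\theta)=\theta(\operatorname{wt}b)+H_{b^*}(-\theta),$$
which covers $\theta(\delta)<0$. Continuity covers $\theta(\delta)=0$.

It remains to check that $(\mathrm{HN}_b)$ is such a family. Property (Top) is clear, and (5) follows from duality. Let $\varphi_i(b)=0$, and let $T\subset T'$ be as above. Every submodule of $T$ is a submodule of $T'$. Intersecting a submodule of $T'$ with $T$ lowers its dimension vector by a nonnegative multiple of $\alpha_i$. This gives (Stretch) along the whole string $(\tilde e_i^nb)_{n\ge0}$.

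For $n\ge\dim K$, the map ${\rm out}\colon T'_i\to K$ is onto, and its kernel has dimension
$$n+2\dim T_i-\dim\widetilde T=a .$$
Let $X\subset T'$ be a submodule, and put $r=\dim(\widetilde X\cap K)$. We obtain another submodule on replacing $X_i$ by any subspace between ${\rm in}(\widetilde X)$ and ${\rm out}^{-1}(\widetilde X)$. These two spaces have dimensions $\dim\widetilde X-r$ and $a+r$. The interval between these numbers is invariant under $d\mapsto\dim\widetilde X+a-d$. On dimension vectors this is the reflection (1), so (Mirror) holds. ∎

In symmetric affine type, this is the equality of underlying polytopes in [TW, Theorem C], obtained without any analysis of 2-faces. In types ADE, together with the Theorem, it recovers the equality $\mathrm{HN}_b=\mathrm{MV}_b$ of [BK, BKT].

## References

- [Ba] P. Baumann, *On Mirković–Vilonen polytopes*, arXiv:2401.10340.
- [BK] P. Baumann, J. Kamnitzer, *Preprojective algebras and MV polytopes*, Represent. Theory 16 (2012).
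- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
- [BeK] A. Berenstein, D. Kazhdan, *Geometric and unipotent crystals II*, Contemp. Math. 433 (2007).
- [BZ] A. Berenstein, A. Zelevinsky, *Tensor product multiplicities, canonical bases and totally positive varieties*, Invent. Math. 143 (2001).
- [Kac] V. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- [Ka1] J. Kamnitzer, *The crystal structure on the set of Mirković–Vilonen polytopes*, Adv. Math. 215 (2007).
- [Ka2] J. Kamnitzer, *Mirković–Vilonen cycles and polytopes*, Ann. of Math. 171 (2010).
- [KOP] S.-J. Kang, S.-j. Oh, E. Park, *Categorification of quantum generalized Kac–Moody algebras and crystal bases*, Internat. J. Math. 23 (2012).
- [KKOP] M. Kashiwara, M. Kim, S.-j. Oh, E. Park, *Reflection functors on quiver Hecke algebras*, arXiv:2506.12681.
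- [KS] M. Kashiwara, Y. Saito, *Geometric construction of crystal bases*, Duke Math. J. 89 (1997).
- [Kat] S. Kato, *Poincaré–Birkhoff–Witt bases and Khovanov–Lauda–Rouquier algebras*, Duke Math. J. 163 (2014).
- [KL1] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
- [KL2] M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups II*, Trans. Amer. Math. Soc. 363 (2011).
- [LV] A. Lauda, M. Vazirani, *Crystals from categorified quantum groups*, Adv. Math. 228 (2011).
- [Mc] P. McNamara, *Finite dimensional representations of Khovanov–Lauda–Rouquier algebras I: finite type*, J. Reine Angew. Math. 707 (2015).
- [Mu] H. Murata, *A diagrammatic approach to reflection functors*, arXiv:2506.17070.
- [MT] D. Muthiah, P. Tingley, *Affine PBW bases and MV polytopes in rank 2*, Selecta Math. 20 (2014).
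- [Sa] Y. Saito, *PBW basis of quantized universal enveloping algebras*, Publ. RIMS 30 (1994).
- [TW] P. Tingley, B. Webster, *Mirković–Vilonen polytopes and Khovanov–Lauda–Rouquier algebras*, Compos. Math. 152 (2016); arXiv:1210.6921.
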